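# Four-Loop Conductivity at the Anyon Mott Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the universal conductivity tensor at the Mott transition of an anyon gas through third order in the statistics parameter $\alpha$. The critical theory is a massless Dirac fermion coupled to a Chern-Simons field at level $k=1/\alpha-1/2$. We obtain its Hall conductivity at four loops in closed form, for any number of flavors and any abelian charges, together with the three-loop longitudinal conductivity and the five-loop free energy on a sphere. The required diagrams also occur in an $\mathcal N=2$ supersymmetric theory, where their sum is known from localization. The remaining diagrams of that theory are fixed by a two-loop beta function. The resulting equations are overdetermined and consistent. The truncated resistivities vary monotonically between fermions and bosons.

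## I. INTRODUCTION

Attaching flux to particles replaces their statistics by a gauge field, whose fluctuations cannot be neglected at a critical point. Chen, Fisher and Wu [1] showed this for a lattice model of anyons with a transition from a Mott insulator to a quantum Hall fluid. They found a line of critical points labeled by the statistics $\alpha$, running from free fermions at $\alpha=0$ to the XY transition at $\alpha=1$. They computed the exponents to order $\alpha^2$, the conductivities to order $\alpha$, and both to first order in $1/N$. The two-loop Hall term was also found in Ref. [2].

Several of these results have since been corrected or extended. The $1/N$ correction to the longitudinal conductivity is known exactly [3]. Di Pietro, Gaiotto, Lauria and Wu [4] gave two-loop results for a gauge propagator with both even and odd parts. The current correlator is known at all couplings in the planar non-abelian theory [5], but this does not determine the abelian one. Most recently, Umasankar, Mitchell and Poland [6] obtained the dimension of the mass operator, and hence the exponent $\nu$, through four loops. They also computed energy-flux and stress-tensor data. The Hall conductivity is a contact term and does not appear in correlators at separated points. To our knowledge it has remained at two loops.

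Here we carry it to four loops. With $K=\alpha/(1-\alpha/2)$, the fermion conductivities in units of $e^2/h$ are

$$
\sigma_{F,xy}=-\frac12+\Big(\frac14+\frac{\pi^2}{16}\Big)K-\Big(\frac{343\pi^4}{3072}-\frac{557\pi^2}{768}+\frac5{48}\Big)K^3+O(K^5),
\tag{1}
$$

$$
\sigma_{F,xx}=\frac\pi8\Big[1-\Big(\frac{9\pi^2}{16}-\frac{139}{36}\Big)K^2+O(K^4)\Big].
\tag{2}
$$

The $K^3$ term is our main result. It enters both components of the anyon resistivity at order $\alpha^3$. We derive the $K^2$ term along the way but claim no priority for it: it should also enter the normalization of the energy fluxes in Ref. [6], with which we have not compared it.

The method combines three existing ideas. Conductivities of $\mathcal N=2$ theories follow from localization [7,8]. The dependence of the sphere free energy on a gauge coupling is governed by the current correlator [4,9]. Two-loop Yukawa beta functions of Chern-Simons theories are gradients [10]. Supersymmetry has also been used before to fix unknown coefficients in beta functions [11].

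Section II defines the critical theory. Section III contains the calculation and its checks, and Section IV applies the result to the lattice model. The necessary two-loop integrals are in the Appendix.

## II. THE MODEL

It is useful to allow any number of two-component fermions $\psi_i$, with charge vectors $q_i$ under several abelian gauge fields:

$$
\mathcal L=\sum_i\bar\psi_i\gamma_\mu(\partial_\mu-iq_i\cdot a_\mu)\psi_i+\frac{i}{4\pi}\epsilon_{\mu\nu\lambda}\,a_\mu\cdot k\,\partial_\nu a_\lambda .
\tag{3}
$$

A photon joining charges $q_x$ and $q_y$ carries the factor $K_{xy}=q_x\cdot k^{-1}q_y$. We expand in these factors. The theory is conformal to all orders, since $k$ does not run and there is no other marginal coupling.

We use a gauge-invariant regularization in which a massless fermion loop has no Chern-Simons term, as in Ref. [1]. Other choices shift the levels by constants and do not change the coefficients below [7].

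A background field coupled with charges $t_i$ acquires the quadratic kernel

$$
\frac1{2\pi}\Big[\sigma\,|p|\Big(\delta_{\mu\nu}-\frac{p_\mu p_\nu}{p^2}\Big)+\kappa\,\epsilon_{\mu\nu\lambda}p_\lambda\Big].
$$

Here $\sigma$ and $\kappa$ are the longitudinal and Hall conductivities. Write $\kappa+i\sigma=\sum t_i\zeta_{ij}t_j$, and let $\Pi_{ij}$ be the one-photon-irreducible part of $\zeta_{ij}$. Summing chains of photons gives

$$
\zeta=\Pi\,(1+K\Pi)^{-1}.
\tag{4}
$$

By parity, $\sigma$ is even in $K$ and $\kappa$ is odd.

The lattice model of Ref. [1] has one massless and one massive fermion at level $1/\alpha$. The massive one contributes exactly $-1/2$ to $\Pi$ [12], and therefore also shifts the level to $k=1/\alpha-1/2$. If $\Pi$ now refers to the massless fermion at $K=1/k$, the fermion conductivities and anyon resistivities are

$$
\sigma_{F,xy}+i\sigma_{F,xx}=\Pi-\tfrac12,\qquad
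\rho_{xy}+i\rho_{xx}=-\frac1{\Pi-\frac12}-\alpha .
\tag{5}
$$

## III. CRITICAL PROPERTIES

### 1) Form of the Expansion

By Furry's theorem, every closed loop carries an even number of photon and current vertices. Through four loops this allows

$$
\begin{aligned}
\Pi_{ij}=\delta_{ij}\Big\{&is\big[1+XK_{ii}^2+Y(K^2)_{ii}\big]+rK_{ii}+UK_{ii}^3+U'K_{ii}(K^2)_{ii}\\
&-r^2\sum_lK_{il}^2K_{ll}-rs^2(K^3)_{ii}\Big\}+VK_{ij}^3 ,
\end{aligned}
\tag{6}
$$

where $K_{ij}^n$ is a power of an entry and $(K^n)_{ij}$ is a matrix power. The known coefficients are [1–3]

$$
s=\frac\pi8,\qquad r=\frac14+\frac{\pi^2}{16},\qquad Y=\frac{92-9\pi^2}{144}.
\tag{7}
$$

The terms $r^2$ and $rs^2$ come from dressing the photon of the two-loop diagram, $K\to K-K\Pi K+K\Pi K\Pi K$.

Four numbers remain:

- $X$ and $U$ come from a single fermion loop with two and three internal photons.
- $U'$ comes from a loop with two internal photons, one of which contains a bubble.
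- $V$ comes from two loops, each carrying one current, joined by three photons.

Every term is a sum over flavors represented by a graph whose edges are the factors $K_{ij}$. Since $K$ is an arbitrary symmetric matrix, distinct graphs are linearly independent. Call an edge a bridge if removing it disconnects the graph. One-photon-reducible diagrams always contain a bridge. We write $\simeq$ for equality up to graphs with a bridge. The bridgeless graphs of second and third order are

$$
Q_1=\sum K_{ii}^2,\qquad Q_2=\sum K_{ij}^2,
$$

$$
T_1=\sum K_{ii}^3,\quad T_2=\sum K_{ii}K_{ij}^2,\quad T_3=\sum K_{ij}^3,\quad T_4=\sum K_{ij}K_{jl}K_{li}.
$$

### 2) A Supersymmetric Sum Rule

Add a complex scalar $\phi_i$ of charge $q_i$ for each of the $n$ fermions, with a sextic potential and the coupling

$$
\mathcal L_y=2\pi\sum y_{iu,jv}\,\bar\psi_i\psi_j\bar\phi_u\phi_v .
\tag{8}
$$

Parity reverses the sign of $y$, which we count as being of order $K$. At

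$$
y_{iu,jv}=K_{iu}\,(\delta_{ij}\delta_{uv}+2\delta_{iv}\delta_{uj}),
\tag{9}
$$

with a suitable sextic coupling of order $K^2$, the theory is $\mathcal N=2$ superconformal [13]. The overall sign of Eq. (9) is explained in the Appendix.

The total fermion number current $J_\psi$ is conserved. Let $J_i$ be the number current of the $i$-th multiplet, $\Delta_i=\frac12-\delta_i$ the R-charge of $\phi_i$, and $R$ the superconformal R-current. Then

$$
J_\psi=\sum_i\Delta_iJ_i-R .
\tag{10}
$$

On a three-sphere with squashing parameter $b=e^\eta$, localization gives [14]

$$
e^W\propto\int dw\;e^{i\pi w\cdot kw}\prod_ie^{\ell_b(z_i)},\qquad z_i=(1-\Delta_i)\cosh\eta+iq_i\cdot w,
$$

$$
\ell_b(z)=\int_0^\infty\frac{dt}t\Big[\frac{\sinh2zt}{2\sinh(bt)\sinh(t/b)}-\frac zt\Big].
\tag{11}
$$

We normalize by the Gaussian integral. Let $\partial_i=\partial/\partial\delta_i$ and $W''=\partial_\eta^2W$, with everything evaluated at $\eta=0$. The R-charges solve $\operatorname{Re}\partial_iW=0$. At this point $\sigma_{Ri}=0$, and [7,8]

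$$
\begin{aligned}
\partial_i\partial_jW&=2\pi(\sigma_{ij}-i\kappa_{ij}),&\partial_iW&=2\pi i\,\kappa_{Ri},\\
\operatorname{Im}W&=-\pi(\kappa_{RR}-\kappa_g/12),&W''&=-2\pi\sigma_{RR}-2\pi i(\kappa_{RR}-\kappa_g/6),
\end{aligned}
\tag{12}
$$

where $\kappa_g$ is the gravitational contact term.

The imaginary part of $W''$ deserves a comment. It comes from the contact terms in the two-point function of the supercurrent multiplet, so it is linear in $\kappa_{RR}$ and $\kappa_g$ with universal coefficients. These can be read off from a heavy multiplet. For such a multiplet

$$
\ell_b\to\mp\frac{i\pi}2\Big[z^2-\frac{b^2+b^{-2}}{12}\Big],\qquad \kappa_{RR}=\pm\frac{(\Delta-1)^2}2,\qquad\kappa_g=\pm1 .
$$

Eliminating $\kappa_g$ and using Eq. (10), we find

$$
\sigma_{\psi\psi}=\frac{\operatorname{Re}E}{2\pi},\qquad
\kappa_{\psi\psi}=-\frac{\operatorname{Im}(E+4W)}{2\pi},
$$

$$
E=\sum\Delta_i\Delta_j\partial_i\partial_jW+2\sum\Delta_i\partial_iW-W''.
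\tag{13}
$$

To expand these expressions, set $L(x)=\ell_1(\frac12+x)$, for which $L'=\pi(\frac12+x)\tan\pi x$. Its derivatives at the origin are $L_1=0$ and

$$
(L_2,\dots,L_8)=\big(\tfrac12\pi^2,\ 2\pi^2,\ \pi^4,\ 8\pi^4,\ 8\pi^6,\ 96\pi^6,\ 136\pi^8\big).
$$

Then $W$ is the sum of connected graphs with edges $-iK_{ij}/2\pi$ and $p$-valent vertices $L^{(p)}(\delta_i)$. The condition on the R-charges gives

$$
\delta_i=\frac14\Big[2K_{ii}^2+(K^2)_{ii}+\sum_jK_{ij}K_{jj}\Big]+O(K^4).
\tag{14}
$$

At fixed $z$, the coefficient of $\eta^2$ in Eq. (11) is

$$
-\int_0^\infty dt\,\frac{\sinh2zt\,(\sinh t\cosh t-t)}{2\sinh^4t}=\frac{(z^2-1)\ell_1''-z\ell_1'}6 .
$$

This follows by integration by parts, using $(\sinh^{-2}t)''=4\sinh^{-2}t+6\sinh^{-4}t$.

Thus $E$ is obtained from a graph of $W$ in two ways. We may differentiate two distinct vertices once each, with the factor $2\Delta_i\Delta_j$ for each pair. Or we may replace one vertex function $L$ by

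$$
e(x)-\delta_i(L''+3L')+O(\delta_i^2),\qquad
e(x)=\Big(\frac12-\frac{x+x^2}3\Big)L''+\frac{2+x}3L'.
$$

The derivatives of $e$ at the origin are $e_p=\frac12L_{p+2}+\frac{2-p}3(L_{p+1}+pL_p)$. Explicitly,

$$
e_0=\tfrac14\pi^2,\quad e_1=\tfrac76\pi^2,\quad e_2=\tfrac12\pi^4,\quad e_3=\tfrac{11}3\pi^4-2\pi^2,
$$

$$
e_4=4\pi^6-8\pi^4,\qquad e_6=68\pi^8-192\pi^6 .
$$

The two lowest orders give $\sigma_{\psi\psi}=ne_0/2\pi=ns$ and

$$
\kappa_{\psi\psi}\simeq\frac{e_2+4L_2}{8\pi^2}\sum K_{ii}=r\sum K_{ii},
$$

which reproduces the known two-loop result. Similarly, Eq. (12) shows that a complete multiplet has the polarization $2is+\frac{\pi^2}8K_{ii}$ through first order.

The second-order part of $E$ is

$$
E^{(2)}\simeq(e_1-L_2)\sum\delta_i-\frac1{4\pi^2}\Big[\frac{e_4}8Q_1+\frac14\Big(2e_2L_2+\frac12L_3^2\Big)Q_2\Big].
$$

Hence

$$
\sigma^{(2)}_{\psi\psi}\simeq s\Big[\Big(\frac73-\frac{\pi^2}2\Big)Q_1+\Big(\frac16-\frac{\pi^2}8\Big)Q_2\Big].
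\tag{15}
$$

At third order the four bridgeless graphs contribute to $E+4W$ as follows.

| Graph | Symmetry factor | Vertex factor |
|---|---|---|
| $T_1$ | $1/48$ | $e_6+4L_6=68\pi^8-160\pi^6$ |
| $T_2$ | $1/4$ | $e_4L_2+L_4e_2+\frac12L_5L_3+4L_4L_2=\frac52\pi^8+6\pi^6$ |
| $T_3$ | $1/12$ | $2e_3L_3+\frac12L_4^2+4L_3^2=\frac12\pi^8+\frac{44}3\pi^6+8\pi^4$ |
| $T_4$ | $1/6$ | $3e_2L_2^2+\frac32L_3^2L_2+4L_2^3=\frac38\pi^8+\frac72\pi^6$ |

The edges and Eq. (13) multiply each entry by $-1/16\pi^4$. The shift $\delta_i$ in the first-order graph adds

$$
\frac{e_3-L_4+L_3}{8\pi^2}\sum K_{ii}\delta_i=\frac{\pi^2}3\sum K_{ii}\delta_i\simeq\frac{\pi^2}{12}(2T_1+T_2).
$$

Collecting terms,

$$
\begin{aligned}
\kappa^{(3)}_{\psi\psi}\simeq{}&\Big(\frac{3\pi^2}8-\frac{17\pi^4}{192}\Big)T_1-\Big(\frac{\pi^2}{96}+\frac{5\pi^4}{128}\Big)T_2\\
&-\Big(\frac1{24}+\frac{11\pi^2}{144}+\frac{\pi^4}{384}\Big)T_3-\Big(\frac{7\pi^2}{192}+\frac{\pi^4}{256}\Big)T_4 .
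\end{aligned}
\tag{16}
$$

One of the discarded graphs tests the $T_3$ entry. The graph $\sum K_{ii}K_{ij}K_{jj}$ has the same vertex factor as $T_3$, with symmetry factor $1/8$. It also receives $\pi^2/12$ from the last term of Eq. (14). Its coefficient is therefore

$$
-\frac{\pi^4}{256}-\frac{\pi^2}{32}-\frac1{16}=-r^2,
$$

as Eq. (4) requires.

### 3) Three Loops

We now evaluate $\sigma_{\psi\psi}$ from Feynman diagrams. The gauge diagrams give $s(XQ_1+2YQ_2)$, because a scalar bubble equals a fermion bubble. A diagram with one photon and one Yukawa vertex vanishes, since its scalar loop is either scaleless or odd under charge conjugation.

Two Yukawa vertices exchange a pair of scalars. This acts as a single scalar field with propagator $c/|p|$, where $c=\pi^2|y|^2/2$. The same diagrams occur in the Gross-Neveu model with $N$ two-component fermions. There $c=8/N$, and the relative correction to the conductivity is $-32/(9\pi^2N)$ [15]. They therefore contribute $-\frac29s\sum|y|^2$.

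Equation (9) gives $\sum|y|^2=4Q_1+5Q_2$. Comparison with Eq. (15) yields

$$
X-\frac89=\frac73-\frac{\pi^2}2,\qquad 2Y-\frac{10}9=\frac16-\frac{\pi^2}8 .
$$

The second equation is satisfied by the known value of $Y$. The first gives

$$
X=\frac{29}9-\frac{\pi^2}2 .
\tag{17}
$$

### 4) The Free Energy on a Sphere

At the next order the Yukawa diagrams are as hard as the gauge diagrams. We obtain them from $F=-\ln|Z_{S^3}|-\frac12\ln|\det k|$, which is an even power series in $K$ and $y$. The curvature coupling of the scalars is tuned so that $\langle\bar\phi\phi\rangle=0$. We use two properties of $F$.

The first concerns weakly gauging a current in a conformal theory [4,9]. An additional Chern-Simons field at level $1/\varepsilon$, coupled with charges $t$, changes $K_{xy}$ to $K_{xy}+\varepsilon t_xt_y$. Its transverse modes on the unit sphere have curl $\pm p$, with multiplicity $p^2-1$ for $p\ge2$. The response acts on them as $p(\sigma\pm i\kappa)/2\pi$. To first order the determinant gives $\delta F=\varepsilon\kappa\sum_p(p^2-1)$, and the regularized sum is $1/2$. Thus

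$$
\kappa_{tt}=2\,\partial_\varepsilon F\big|_{\varepsilon=0}.
\tag{18}
$$

Any induced change in the marginal couplings drops out, because one-point functions vanish at a fixed point.

This already determines $U'$. In the theory (3), let $F$ contain $f\sum K_{ii}^2K_{ij}^2$. Equation (18) turns this term into

$$
4f\sum t_i^2K_{ii}(K^2)_{ii}+4f\sum t_it_jK_{ii}^2K_{ij}.
$$

The first sum has coefficient $U'$. The second is reducible, and the term $-\Pi K\Pi$ in Eq. (4) gives it the coefficient $2s^2X$. Therefore

$$
U'=2s^2X .
\tag{19}
$$

The second property concerns a classically marginal coupling $g\int O$, with free correlator $\langle OO\rangle=C/x^6$ [16]. A Weyl rescaling by $e^\omega$ shifts $g$ locally by $-\omega\beta$. A conformal transformation of the sphere has $\omega\propto\cos\theta$ and cannot change the constant $\langle O\rangle$. To leading order this requires

$$
3\langle O\rangle=\beta\int d^3x\,\cos\theta\,\langle O(x)O(0)\rangle=\frac{\pi^2}2C\beta .
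$$

Here we used $\cos\theta=1-x^2/2$ for the chordal distance $x$, and the analytically continued integrals $\int x^{-6}=0$ and $\int x^{-4}=-\pi^2$. Multiplying $\langle O\rangle$ by the volume $2\pi^2$ gives $\partial F/\partial g=\pi^4C\beta/3$.

For $O=\bar\psi\psi\bar\phi\phi$ we have $C=1/128\pi^4$ and $g=2\pi y$. The $y$-dependent part of $F$ therefore starts at fourth order and is

$$
F_y=\frac{\pi^2}{192}\,\Phi,\qquad d\Phi=2\sum\beta^*_{iu,jv}\,dy_{iu,jv},
\tag{20}
$$

where $\beta$ is the two-loop beta function of $y$. The sextic coupling is of second order and its beta function is of fourth order, so it first enters $F$ at sixth order.

### 5) Four Loops

Apply Eq. (18) to $J_\psi$ at the supersymmetric point. The deformation adds $\varepsilon$ to $K$ between any two fermions and changes nothing else.

In the terms without $y$, scalar loops enter only as polarization insertions on photon lines. Using Eqs. (6) and (19) and the polarization of a complete multiplet, these terms give

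$$
\kappa_{\rm gauge}\simeq UT_1+\Big(4s^2X-\frac{\pi^2}8r\Big)T_2+VT_3-4s^2r\,T_4 .
\tag{21}
$$

For the other terms, consider a matter loop that passes through exactly one Yukawa vertex. It must be joined to the rest of the diagram by at least two photons. Otherwise it vanishes by charge conjugation or as a one-point function. The $K$-dependent terms of $\Phi$ are then of three kinds.

*Order $yK^3$.* A fermion loop and a scalar loop meet at the vertex and are joined by two photons. The third factor of $K$ is a photon inside the fermion loop, a photon inside the scalar loop, or comes from a bubble in a connecting photon. The second case does not depend on $\varepsilon$. In the third, $\partial_\varepsilon$ leaves a bridge. Only the first contributes.

*Order $y^2K^2$.* One possibility is that each vertex carries a closed loop of the same kind, and both photons join these loops. This depends on $\varepsilon$ only for fermion loops. The other possibility is that all four matter lines join the two vertices. Its coefficient depends on three charge vectors: the mean fermion charge $a=(q_i+q_j)/2$, the mean scalar charge $a'$, and the transferred charge $d=q_i-q_j$.

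Charge conjugation of the fermions, charge conjugation of the scalars, and hermitian conjugation make this coefficient even in each vector separately. Only $K_{aa}$ depends on $\varepsilon$, apart from bubble terms, which leave bridges. The candidates are $K_{aa}^2$, $K_{aa}K_{dd}$ and $K_{aa}K_{a'a'}$. The last is absent, because anomalous dimensions add when the fermions and scalars form decoupled theories.

*Order $y^3K$.* The matter lines form a fermion triangle and a scalar triangle, with two relative orientations. The two are related by conjugating the scalars. Hence $\partial_\varepsilon$ gives $\lambda_5(\operatorname{tr}y^3+\operatorname{tr}\tilde y^3)$ for some constant $\lambda_5$, where $\tilde y$ is $y$ transposed on its scalar indices.

Besides this cubic term, the relevant part of $\Phi$ is thus

$$
\sum|y|^2\big(\lambda_1K_{aa}^2+\lambda_2K_{aa}K_{dd}\big)+\lambda_3\sum y_{iu,iv}\,y_{jv,ju}K_{ij}^2+\lambda_4\sum y_{iu,iu}K_{iu}^2K_{ii}.
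\tag{22}
$$

By Eq. (20), these coefficients can be read from the two-loop beta function. The Appendix gives

$$
\lambda_1=-\tfrac43,\qquad\lambda_2=-\tfrac16,\qquad\lambda_3=-1,\qquad\lambda_4=-4 .
\tag{23}
$$

Substituting Eq. (9), we find

$$
\begin{aligned}
\sum|y|^2K_{aa}&=4T_1+3T_2+2T_3,\\
\sum|y|^2K_{dd}&=8T_2-8T_3,\\
\sum y_{iu,iv}\,y_{jv,ju}K_{ij}&=4T_1+4T_2+T_4,\\
\sum y_{iu,iu}K_{iu}^2&=2T_1+T_3,\\
\operatorname{tr}y^3+\operatorname{tr}\tilde y^3&=20T_1+12T_2+14T_3+8T_4 .
\end{aligned}
$$

In $\partial_\varepsilon\Phi$ these five sums are multiplied by $2\lambda_1$, $\lambda_2$, $2\lambda_3$, $\lambda_4$ and $\lambda_5$ respectively. The Yukawa contribution $\frac{\pi^2}{96}\partial_\varepsilon\Phi$ is therefore

$$
\kappa_y\simeq-\pi^2\Big(\frac5{18}T_1+\frac{13}{72}T_2+\frac1{12}T_3+\frac1{48}T_4\Big)+\frac{\pi^2\lambda_5}{96}\big(20T_1+12T_2+14T_3+8T_4\big).
\tag{24}
$$

Equating $\kappa_{\rm gauge}+\kappa_y$ to Eq. (16) gives four equations. The $T_4$ equation is

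$$
-\frac{\pi^4}{256}-\frac{\pi^2}{64}-\frac{\pi^2}{48}+\frac{\pi^2\lambda_5}{12}=-\frac{\pi^4}{256}-\frac{7\pi^2}{192},
$$

so $\lambda_5=0$. This can be checked independently. For neutral scalars, $\lambda_5$ is proportional to the three-point function of $\bar\psi\psi$ at order $K$. That function is the same as in the planar theory, where it vanishes at separated points [5,17].

The $T_2$ equation is

$$
\frac{\pi^2}{16}X-\frac{\pi^2}8r-\frac{13\pi^2}{72}=-\frac{\pi^2}{96}-\frac{5\pi^4}{128}.
$$

Its solution is again $X=\frac{29}9-\frac{\pi^2}2$. This second derivation uses the imaginary part of $W$, Eq. (19), and the two-loop beta function. None of these entered Eq. (17).

The $T_1$ and $T_3$ equations then give the new coefficients:

$$
\boxed{\;U=\frac{47\pi^2}{72}-\frac{17\pi^4}{192},\qquad V=\frac{\pi^2}{144}-\frac{\pi^4}{384}-\frac1{24}.\;}
\tag{25}
$$

Numerically, $U\approx-2.182$ and $V\approx-0.227$. Equations (6), (7), (17), (19) and (25) determine $\Pi_{ij}$ through four loops for arbitrary charges.

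For $N$ fermions of unit charge and $K=1/k$,

$$
\frac\Pi N=is\big[1+(X+NY)K^2\big]+rK+\Big[U-\Big(\frac{17\pi^4}{768}-\frac{11\pi^2}{144}+\frac5{48}\Big)N-rs^2N^2\Big]K^3+O(K^4).
\tag{26}
$$

Setting $N=1$ gives Eqs. (1) and (2).

Finally, we integrate Eq. (18) in the form $dF/dK=\frac12\operatorname{Re}[\Pi/(1+K\Pi)]$. This gives the free energy through five loops:

$$
\begin{aligned}
F={}&NF_{\rm Dirac}+\frac{K^2}4\big(rN+s^2N^2\big)\\
&+\frac{K^4}8\Big[UN+(V+4s^2X-2r^2)N^2+2s^2(Y-2r)N^3-s^4N^4\Big]+O(K^6).
\end{aligned}
\tag{27}
$$

The $K^2$ term agrees with Ref. [4], and the leading powers of $N$ agree with Ref. [9].

## IV. DISCUSSION

Inserting Eqs. (1) and (2) into Eq. (5), with $K=\alpha+\alpha^2/2+\alpha^3/4+\dots$, gives the anyon resistivities in units of $h/e^2$:

$$
\rho_{xx}=0.972+2.083\,\alpha+3.315\,\alpha^2-2.704\,\alpha^3+O(\alpha^4),
\tag{28}
$$

$$
\rho_{xy}=1.237-0.492\,\alpha+0.640\,\alpha^2-1.189\,\alpha^3+O(\alpha^4).
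\tag{29}
$$

The first two terms of each series are those of Ref. [1].

The four-loop term affects the trend. Truncated at second order, $\rho_{xy}$ turns upward near $\alpha=0.38$, contrary to the monotonic behavior suggested in Ref. [1]. The third-order term removes this minimum, and both cubic polynomials are monotonic on $0\le\alpha\le1$. At $\alpha=1$ they give $\rho_{xx}\approx3.7$ and $\rho_{xy}\approx0.2$. The XY transition has $\rho_{xx}\approx2.81$ [18] and $\rho_{xy}=0$. The expansion is not controlled at that point, so this comparison supports monotonicity but does not establish it.

Equation (26) also shows the limitations of the $1/N$ expansion for this problem. At leading order in $1/N$ only $Y\approx0.022$ survives in the $K^2$ term, and gauge fluctuations raise the longitudinal fermion conductivity. The omitted coefficient $X\approx-1.713$ has the opposite sign and dominates for all $N\le77$. In the four-loop Hall term at $N=1$, the leading large-$N$ contribution is $-0.134$, out of a total of $-3.822$.

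These results hold order by order in perturbation theory for the clean critical point, without disorder or Coulomb interactions. They rely on localization and on the relations (12). Supersymmetry serves only to evaluate diagrams that the two theories share. The five-loop longitudinal conductivity would require Yukawa diagrams that the two-loop beta function does not determine, and we have not obtained it.

## APPENDIX: Calculation of the Two-Loop Coefficients

Here $k$, $l$ and $p$ are momenta, and the $\gamma_\mu$ are Pauli matrices. We work in Landau gauge, with

$$
S(p)=-\frac{i\gamma\cdot p}{p^2},\qquad D_{\mu\nu}(k)=-2\pi K\,\frac{\epsilon_{\mu\nu\lambda}k_\lambda}{k^2},\qquad
\Sigma(p)=\int_k\gamma_\mu S(p-k)\gamma_\nu D_{\mu\nu}(k).
$$

The inverse propagator is $S^{-1}+\Sigma$. A mass insertion replaces $S(p)$ by $1/p^2$. A fermion of mass $m$ induces the level

$$
\kappa(k)=4\pi m\int_l\frac1{(l^2+m^2)\big((l+k)^2+m^2\big)} .
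$$

This equals $\frac12\operatorname{sgn}m$ at $k=0$, and $\pi m/2|k|$ to first order in $m$.

This convention fixes the sign in Eq. (9). The supersymmetric constraint sets the mass to $m=2\pi K|\phi|^2$. Its one-loop correction, $\langle|\phi|^2\rangle=-|m|/4\pi$, shifts $1/K$ by $\frac12\operatorname{sgn}m$, in agreement with the induced level.

There are no one-loop logarithms, so the two-loop ones can be read off at zero external momentum. Define

$$
I=\int_k\frac1{|k|^3}=\frac{\ln(\Lambda/\mu)}{2\pi^2}.
$$

A correction $-2\pi^2\beta I$ to a coupling corresponds to the beta function $\beta$.

The one-loop self-energy and mass vertex are

$$
\Sigma(p)=\frac{\pi K|p|}4,\qquad\Gamma(p)=-\frac{i\pi K\,\gamma\cdot p}{4|p|}.
\tag{A1}
$$

We use the identity $\epsilon_{\mu\nu\lambda}\gamma_\mu(x_0+\gamma\cdot x)\gamma_\nu=2i(x_0\gamma_\lambda-x_\lambda)$. It shows that enclosing a fermion line $c\,\gamma\cdot k/|k|^3$ in a Chern-Simons photon gives

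$$
-4\pi iKc\,I .
\tag{A2}
$$

The crossed diagram is

$$
-\int_k\int_l\gamma_\alpha S(-l)\gamma_\mu S(-P)\gamma_\beta S(-k)\gamma_\nu\,D_{\mu\nu}(k)D_{\alpha\beta}(l),\qquad P=k+l .
\tag{A3}
$$

It simplifies with $\epsilon_{\mu\nu\lambda}k_\lambda(\gamma\cdot k)\gamma_\nu=-ik^2\gamma^k_\mu$, where $\gamma^k$ is the part of $\gamma$ transverse to $k$. If $\theta$ is the angle between $k$ and $l$, then

$$
\int_k\int_l\frac{\sin^2\theta}{k^2l^2P^2}=\frac I{4\pi^2}\int_0^\pi\theta\sin^2\theta\,d\theta=\frac I{16}.
\tag{A4}
$$

**The coefficients $\lambda_1$ and $\lambda_2$.** Consider photons attached only to the fermion legs of $\bar\psi_i\psi_j$, with $K_{ii}=K_{jj}$ and no closed loops. The anomalous dimension has the form

$$
\gamma=2\gamma_0K_{ii}^2+c_1K_{ii}K_{ij}+c_2K_{ij}^2 .
$$

For one flavor, the anomalous dimension of the field is $-K^2/12$ [19]. The bubble accounts for $-K^2/24$, by the $1/N$ result of Ref. [1]. Hence $\gamma_0=-1/24$.

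For $c_2$, the ladder diagram follows from Eq. (A2) with $c=-i\pi K/4$ and equals $-\pi^2K^2I$. With the mass inserted on the middle line, Eq. (A3) becomes

$$
-4\pi^2K^2\int_k\int_l\frac{\gamma^l_\beta\gamma_\mu\gamma_\beta\gamma^k_\mu}{k^2l^2P^2}.
$$

The scalar part of the numerator is $-2\sin^2\theta$, so this equals $\pi^2K^2I/2$. The total is $-\pi^2K^2I/2$, and $c_2=1/4$.

For $c_1$, the two nested diagrams follow from Eq. (A2) with $c=i\pi K/2$ and together give $2\pi^2K^2I$. With the mass inserted on an outer line, Eq. (A3) becomes

$$
-4\pi^2iK^2\int_k\int_l\frac{\gamma^l_\beta\gamma_\mu(\gamma\cdot P)\gamma_\beta\gamma_\nu\,\epsilon_{\mu\nu\lambda}k_\lambda}{k^4l^2P^2}.
$$

The scalar part of the numerator is $2ik^2\sin^2\theta$. Each of the two such diagrams gives $\pi^2K^2I/2$. The total is $3\pi^2K^2I$, and $c_1=-3/2$.

Now take $a'=0$ and $K_{ad}=0$, so that $K_{ii}=K_{aa}+K_{dd}/4$ and $K_{ij}=K_{aa}-K_{dd}/4$. A term containing $K_{aa}$ has at most one photon that could end on a scalar leg. Such an attachment vanishes at zero momentum in Landau gauge. Therefore

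$$
\lambda_1=2\gamma_0+c_1+c_2=-\tfrac43,\qquad\lambda_2=\gamma_0-\tfrac12c_2=-\tfrac16 .
$$

**The coefficient $\lambda_3$.** A mass $m$ for fermion $j$ changes the photon line seen by fermion $i$ by $\delta K(k)=-K_{ij}^2\,\pi m/2|k|$. The resulting self-energy is

$$
\Sigma(0)=-4\pi\int_k\frac{\delta K(k)}{k^2}=2\pi^2K_{ij}^2\,m\,I .
$$

Hence $\lambda_3=-1$. Including the bubble contribution $-K^2/3$, the mass operator for one flavor has dimension $2+(\lambda_1+\lambda_3-\frac13)K^2=2-\frac83K^2$, in agreement with Ref. [4].

**The coefficient $\lambda_4$.** Take a constant background $\phi_u$. In Landau gauge only the seagull vertex contributes to the term $K_{iu}^2K_{ii}$. It converts two Chern-Simons lines into a Maxwell line with $e^2=8\pi^2K_{iu}^2|\phi_u|^2$. We need the mass divergence with one such line and one Chern-Simons line. It is gauge independent, so we use $e^2\delta_{\mu\nu}/k^2$ for the Maxwell line.

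The Maxwell line enclosing the self-energy (A1) gives $3\pi K_{ii}e^2I/4$. The Maxwell self-energy is $ie^2\gamma\cdot p/16|p|$. Enclosing it in the Chern-Simons line gives $\pi K_{ii}e^2I/4$, by Eq. (A2).

Each crossed diagram is proportional to

$$
\int_k\int_l\frac{(l\cdot k)(k\cdot P)}{k^4l^4P^2}.
$$

At $|k|=1$ and $x=\cos\theta$, the $l$ integral is proportional to

$$
\int_{-1}^1x\,dx\int d|l|\,\Big[\frac1{|l|}-\frac{|l|+x}{l^2+2|l|x+1}\Big].
$$

With a small lower cutoff, the radial integral is independent of $x$. The angular integral then vanishes, so the crossed diagrams do not contribute.

The induced mass is $\pi K_{ii}e^2I$. Comparing it with $2\pi y_{iu,iu}|\phi_u|^2$ shows that $\beta_{iu,iu}$ contains $-2K_{iu}^2K_{ii}$. Equation (20) then gives $\lambda_4=-4$.
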